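\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diag}{diag}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\title{\bf An exact criterion for the inheritance of formal symmetries by inhomogeneous extensions of evolution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions under which every block-triangular inhomogeneous extension built from given $(1+1)$-dimensional evolution systems has a nondegenerate formal symmetry of infinite rank. The leading matrices of the blocks are assumed invertible and diagonalizable. The sufficient part extends a result of Sergyeyev to nonlinear blocks and to couplings of higher order. Among blocks with simple spectrum, the admissible ones are exactly those that an invertible linear differential substitution makes triangular with linear diagonal part.
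\end{abstract}

\section*{Introduction}

A standard integrability test for an evolution system asks for a nondegenerate formal symmetry of infinite rank and nonzero degree \cite{msy,o}. A system can pass this test without having a hierarchy of higher symmetries. The Bakirov system $u_t=u_4+v^2$, $v_t=\frac15v_4$, where $u_l=\p_x^lu$, has just one $x,t$-independent higher symmetry \cite{bsw}, yet Bilge \cite{bilge} constructed a formal symmetry for it. Further systems with finitely many symmetries were found in \cite{ks}.

Sergyeyev \cite{s} explained why such systems pass the test. He considered inhomogeneous extensions, in the sense of Kupershmidt \cite{k}, of the form
\begin{equation}\label{sys}
u^\alpha_t=f^\alpha(x,t,u^\alpha,u^\alpha_1,\dots,u^\alpha_n)+h^\alpha,\qquad \alpha=1,\dots,s .
\end{equation}
Here $n,s\ge2$, the vector $u^\alpha$ has $q_\alpha$ components, $h^s=0$, and the \emph{coupling} $h^\alpha$ depends on $x$, $t$ and on $u^{\alpha+1},\dots,u^s$ with finitely many $x$-derivatives. We call $u^\alpha_t=f^\alpha$ a \emph{block}, an \emph{upper block} if $\alpha<s$, and $a^\alpha=\p f^\alpha/\p u^\alpha_n$ its \emph{leading matrix}. By \cite[Proposition 1]{s}, system (\ref{sys}) passes the test for all couplings of order at most $n-1$ under three assumptions:
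\begin{itemize}
\item different leading matrices have no common eigenvalues;
\item the last block passes the test;
\item each upper block passes it with a formal symmetry whose coefficients depend only on $x$ and $t$.
\end{itemize}
No necessary conditions are given there, and the case of field-dependent coefficients is left open. As we shall see, the third assumption forces the upper blocks to be linear.

We know of no later strengthening of this result. The underlying formal diagonalization, due to Mikhailov, Shabat and Yamilov \cite{msy}, was extended to Boussinesq type systems in \cite{hs}. Triangular systems also occur in the recent classification \cite{mnw}, which concerns local symmetries of polynomial two-component systems.

In this paper we replace the sufficient conditions of \cite{s} by an exact criterion (Proposition~\ref{main}). The first two assumptions turn out to be necessary. The third has to be replaced by a weaker one, which admits nonlinear blocks and is made explicit in Proposition~\ref{tri}. We also answer a question from \cite{s} about a coupled KdV system for all but one value of its parameter (Proposition~\ref{kdv}).

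\section{Basic definitions and structures}

Fix a base point of the infinite jet space with coordinates $x,t,u^\alpha_l$. The functions $f^\alpha$ and $h^\alpha$ are holomorphic germs at this point. Let $\K$ be the field of meromorphic germs depending on finitely many coordinates. Its subfields $\K_\alpha$, $\K_0$ and $\mathcal C$ consist of the germs depending only on $x,t,u^\alpha_l$, only on $x,t$, and only on $t$, respectively. We write $D$ and $D_t$ for the total derivatives, so that $\mathcal C=\ker D$.

A formal series $\sum_{j\le m}r_jD^j$ with matrix coefficients and $r_m\neq0$ has \emph{degree} $m$. It is \emph{nondegenerate} if $r_m$ is invertible. Series are multiplied by the Leibniz rule \cite{o}. Let $F$ be the right-hand side of an evolution system and $F_*=\sum_l(\p F/\p u_l)D^l$. A \emph{formal symmetry} (always of infinite rank) is a series $R$ with
\[
D_t(R)=[F_*,R].
\]
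The system \emph{passes the test} if it has a nondegenerate formal symmetry of nonzero degree.

We use two standard facts, cf.\ \cite[Section 2]{msy}. They hold for series $A=aD^n+\cdots$ and $A'=a'D^n+\cdots$ over any commutative algebra with commuting derivations $D,D_t$.

\smallskip
(S1) \emph{If the map $X\mapsto aX-Xa'$ on matrices is invertible, then the map $X\mapsto D_t(X)-AX+XA'$ on series is bijective and raises the degree by $n$.} Over a field, the hypothesis means that $a$ and $a'$ have no common eigenvalues.

\smallskip
(S2) \emph{Let $T_0aT_0^{-1}=\sum_\lambda\lambda E_\lambda$, where the $E_\lambda$ are constant diagonal idempotents with sum $1$ and the differences of distinct eigenvalues $\lambda$ are invertible. Then there is a series $T=T_0+T_{-1}D^{-1}+\cdots$ such that}
\[
T(D_t-A)T^{-1}=D_t-\diag(V_\lambda),\qquad V_\lambda=\lambda D^n+\kappa_\lambda D^{n-1}+\cdots .
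\]

For (S1) one solves for the coefficients of $X$ in turn. For (S2) one conjugates by $T_0$ and then removes the off-diagonal blocks at $D^{n-i}$ by conjugating with $1+Z_iD^{-i}$, $i=1,2,\dots$. If $A$ and $T_0$ are block upper triangular, so is $T$.

The \emph{spectral projectors} $P_\lambda=T^{-1}E_\lambda T$ commute with $D_t-A$. By (S1) they do not depend on the choice of $T$. Also by (S1), if $D_t(R)=[A,R]$, then $TRT^{-1}=\diag(R_\lambda)$. Write $R_\lambda=\sum r_jD^j$. The equation $D_t(R_\lambda)=[V_\lambda,R_\lambda]$ is equivalent to the recursion
\begin{equation}\label{rec}
n\lambda D(r_j)+[\kappa_\lambda,r_j]-jD(\lambda)r_j=y_j ,
\end{equation}
where $y_j$ is a polynomial in the coefficients of $V_\lambda$, the $r_i$ with $i>j$, and their total derivatives. For the leading coefficient, $y_j=0$.

We call a block \emph{regular} if its leading matrix is diagonalized by a holomorphic invertible matrix $T_0(x,t,u,\dots,u_n)$, and its different eigenvalues take distinct nonzero values at the base point. A block with an invertible diagonalizable leading matrix is regular at generic points.

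For a single block $u_t=f$ we also work \emph{off shell}. This means that $u_{l,k}=\p_x^l\p_t^ku$ are independent variables, and $D_t$ acts by $u_{l,k}\mapsto u_{l,k+1}$ without using the equation. The coefficient ring is then $\hat\K=\K_\alpha[u_{l,k}:k\ge1]$. An \emph{off-shell formal symmetry} is a series $L$ over $\hat\K$ with $D_t(L)=[f_*,L]$. It is nondegenerate if its leading coefficient is invertible over $\hat\K$. Every formal symmetry with coefficients in $\K_0$ is an off-shell one.

Let $\zeta$ be a column of differential indeterminates, and put
\[
f''[\zeta]=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}f_*(u+\varepsilon\zeta).
\]
A block is \emph{linear} if $f''=0$. We call a regular block \emph{spectrally linear} if the off-shell spectral projectors of $f_*$ satisfy
\[
P_\lambda\, f''[\zeta]\,P_\lambda=0\quad\text{for all }\lambda .
\]

\section{The main result}

For $N\ge n$ let $W_N=\diag(D^{\alpha(N-n)}\mathbf 1_{q_\alpha})_{\alpha=1}^s$. Note that $W_n$ is the unit matrix.

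\begin{prop}\label{main}
Let all blocks be regular. Then the following are equivalent.
\begin{itemize}
\item[\rm(a)] System {\rm(\ref{sys})} passes the test for all couplings of order zero.
\item[\rm(b)] Different leading matrices have no common eigenvalues (as functions), the last block passes the test, and all upper blocks are spectrally linear.
\item[\rm(c)] For every $N\ge n$ and all couplings of order at most $N$, system {\rm(\ref{sys})} has a formal symmetry $R$ such that $W_NRW_N^{-1}$ is nondegenerate and of nonzero degree. In particular, it passes the test for all couplings of order at most $n$.
\end{itemize}
\end{prop}

The couplings considered in \cite{s} lie between those of (a) and (c), so (b) is the exact criterion for them too. The sufficient part has a version that needs no regularity.

\begin{prop}\label{suff}
Suppose that different leading matrices have no common eigenvalues, the last block passes the test, and every upper block has a nondegenerate off-shell formal symmetry of nonzero degree. Then {\rm(c)} holds.
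\end{prop}

{\bf Proof.} We adapt the construction of \cite{s}. Write $F_*=\diag(f^\alpha_*)+H$, where $H$ is strictly block upper triangular of degree at most $N$. A block upper unitriangular series $T$ satisfies $T(D_t-F_*)T^{-1}=D_t-\diag(f_*^\alpha)$ if and only if
\[
f^\alpha_*T_{\alpha\beta}-T_{\alpha\beta}f^\beta_*-D_t(T_{\alpha\beta})
=H_{\alpha\beta}+\sum_{\alpha<\gamma<\beta}T_{\alpha\gamma}H_{\gamma\beta},\qquad\alpha<\beta .
\]
By (S1) and induction on $\beta-\alpha$, these equations have a solution with $\deg T_{\alpha\beta}\le(\beta-\alpha)(N-n)$. Hence $W_NTW_N^{-1}$ has degree zero and a unitriangular leading coefficient.

Substitute $u^\alpha_{l,k}\mapsto D^lD_t^k(u^\alpha)$, computed by virtue of (\ref{sys}), into the off-shell formal symmetry of each upper block. This gives a nondegenerate solution $L_\alpha$ of $D_t(L_\alpha)=[f_*^\alpha,L_\alpha]$. Let $L_s$ be the formal symmetry of the last block. After taking integer powers, all $L_\alpha$ have the same nonzero degree, and $R=T^{-1}\diag(L_\alpha)T$ is as required. $\square$

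This proof is algebraic and applies equally in the smooth setting of \cite{s}, so Proposition~\ref{suff} contains the nondegenerate part of \cite[Proposition 1]{s}. For the other part, which allows degenerate formal symmetries, one can take $L_1=\dots=L_{s-1}=0$. No formal symmetries of the upper blocks are needed there.

\medskip
{\bf Proof of Proposition \ref{main}.} We state three lemmas now and prove them afterwards.

\begin{lem}\label{off}
A regular block is spectrally linear if and only if it has a nondegenerate off-shell formal symmetry of nonzero degree.
\end{lem}

\begin{lem}\label{rig}
Let $\cS$ be a field of characteristic zero with commuting derivations $D,D_t$. Let $A$ be a series over $\cS$ as in {\rm(S2)}, with all $\lambda\ne0$, and let $R$ be a nondegenerate solution of $D_t(R)=[A,R]$ of nonzero degree. Let $\zeta^i_{l,k}=D^lD_t^k\zeta^i$ be indeterminates, and let $S$ be a matrix differential operator whose coefficients are linear forms in the $\zeta^i_{l,0}$ alone. Suppose that
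\[
D_t(X)-[A,X]=[S,R]
\]
for a series $X$ whose coefficients are linear forms in the $\zeta^i_{l,k}$. Then $P_\lambda SP_\lambda=0$ for all $\lambda$.
\end{lem}

\begin{lem}\label{gen}
Let all blocks be regular. Fix $\alpha<\beta$ and a component $v$ of $u^\beta$. There are an entire function $b(x,t,v)$ with values in $\mathbb C^{q_\alpha}$ and a subfield $\F\subset\K$ with the following properties. In them, $D_t$ refers to the system with $h^\alpha=b$ and all other couplings zero.
\begin{itemize}
\item[\rm(i)] $\F$ contains the coordinates and the entries of $f^\gamma$ and $T_0$ for every block, and it is closed under partial derivatives.
\item[\rm(ii)] The functions $b^i_{p,l,k}=D^lD_t^k(\p_v^pb^i)$ are algebraically independent over $\F$.
\item[\rm(iii)] Put $\B=\F[b^i_{p,l,k}]$. If $\omega$ is a square matrix over $\F$, $\xi$ is a column over $\K$, and $D(\xi)+\omega\xi$ has entries in $\B$, then $\xi$ has entries in $\B$.
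\end{itemize}
\end{lem}

Lemma~\ref{off} and Proposition~\ref{suff} show that (b) implies (c), and clearly (c) implies (a). Assume (a). Take the coupling of Lemma~\ref{gen}, and let $R$ be a nondegenerate formal symmetry of nonzero degree for it.

\emph{The coefficients of $R$ lie in $\B$.} The ring $\B$ is closed under $D$ and $D_t$. Apply (S2) to $F_*$, with $T_0$ composed of the diagonalizing matrices of the blocks. The series $T$ is block upper triangular, and $T^{\pm1}$ have coefficients in $\B$. The coupling and the derivation $D_t$ affect $V_\lambda$ only in degrees $\le0$. As $n\ge2$, both $\lambda$ and $\kappa_\lambda$ are over $\F$. Now (\ref{rec}) and (iii) show by descending induction that all $r_j$ are over $\B$, and hence so is $R$.

\emph{Varying the coupling.} Let $\zeta$ and $\eta$ be columns of $q_\alpha$ indeterminates, with independent $D$- and $D_t$-derivatives. By (i) and (ii) there is a derivation $\delta$ from $\B$ to linear forms in these indeterminates such that
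\[
\delta(y)=\sum_l\frac{\p y}{\p u^\alpha_l}D^l\zeta\quad(y\in\F),\qquad
\delta(b_{0,l,k})=D^lD_t^k(D_t\zeta-f^\alpha_*\zeta),
\]
\[
\delta(b_{1,l,k})=D^lD_t^k\eta,\qquad \delta(b_{p,l,k})=0\quad(p\ge2).
\]
It commutes with $D$ and $D_t$. On the $b_{p,l,k}$ this is clear. On $\F$ it follows from the chain rule, because $\delta(f^\alpha+b)=D_t\zeta$ and $\delta(f^\gamma)=0$ for $\gamma\ne\alpha$. Therefore
\[
D_t(\delta R)-[F_*,\delta R]=[\delta F_*,R].
\]
The operator $\delta F_*$ has two possibly nonzero blocks. These are $(f^\alpha)''[\zeta]$ in position $(\alpha,\alpha)$ and $\eta\epsilon$ in position $(\alpha,\beta)$, where the row $\epsilon$ picks out the component $v$. Neither contains $t$-derivatives of $\zeta$ or $\eta$. Lemma~\ref{rig} gives
\begin{equation}\label{key}
P_\lambda(\delta F_*)P_\lambda=0\quad\text{for all }\lambda .
\end{equation}

\emph{The spectra are disjoint.} Let $\pi^\gamma_\lambda$ be the projector of the matrix $a^\gamma$ onto its $\lambda$-eigenspace. In the part of (\ref{key}) containing $\eta$, the coefficient at $D^0$ gives $\pi^\alpha_\lambda\,\eta\,\epsilon\,\pi^\beta_\lambda=0$. If $\lambda$ were a common eigenvalue of $a^\alpha$ and $a^\beta$, we could have chosen $v$ with $\epsilon\pi^\beta_\lambda\neq0$, a contradiction.

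\emph{The upper blocks are spectrally linear.} The series $P_\lambda$ is block upper triangular. Its $(\alpha,\alpha)$ block comes from the off-shell projector of $f_*^\alpha$ by the substitution $u^\alpha_{l,k}\mapsto D^lD_t^k(u^\alpha)$. For $k\ge1$ the image of $u^\alpha_{l,k}$ is $b_{0,l,k-1}$ plus a polynomial over $\F$ in the $b_{0,l',k'}$ with $k'<k-1$. By (ii), these images are algebraically independent over $\F$. The off-shell projectors have coefficients in $(\F\cap\K_\alpha)[u_{l,k}:k\ge1]$, so the substitution loses no information. The $(\alpha,\alpha)$ block of (\ref{key}) thus says that block $\alpha$ is spectrally linear.

\emph{The last block passes the test.} Now take all couplings equal to zero. Since the spectra are disjoint, (S1) shows that a nondegenerate formal symmetry is block diagonal. Its last block solves $D_t(R_s)=[f^s_*,R_s]$ over $\K$. Apply (S2) to $f_*^s$ and suppose that the $r_i$ with $i>j$ are over $\K_s$. If $r_j$ depended on some highest derivative of $u^\gamma$ with $\gamma<s$, then $D(r_j)$ would contain the next derivative, which occurs nowhere else in (\ref{rec}). So $R_s$ is over $\K_s$, and (b) follows. $\square$

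\medskip
The proof of Lemma~\ref{rig} rests on an analogue for formal series of Martindale's lemma on generalized linear identities \cite{m}.

\begin{lem}\label{ten}
Let $\mu_1,\dots,\mu_p$ be scalar series over a differential field $\cS$ of characteristic zero, and let $\zeta$ be a differential indeterminate. There is an integer $d$ with the following property. If
\[
\sum_a\mu_a\zeta\nu_a=\sum_b\mu'_b\zeta\nu'_b
\]
for finitely many series $\nu_a,\mu'_b,\nu'_b$ over $\cS$ with all $\deg\mu'_b<d$, then both sides vanish.
\end{lem}

{\bf Proof.} Elements of $\cS$ commute with $\zeta$. So we may replace the $\mu_a$ by a basis of their right $\cS$-span that consists of monic series of distinct degrees. Let $d$ be the least of these degrees. Treat the $\mu'_b$ in the same way. It remains to show that $\sum_a\mu_a\zeta\nu_a=0$, with monic $\mu_a$ of distinct degrees $d_a$, forces all $\nu_a=0$.

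The coefficient of $D^l(\zeta)$ in $\mu_a\zeta$ is a series $\binom{d_a}{l}D^{d_a-l}+\cdots$. Suppose some $\nu_a\neq0$, and keep only the indices $a$ with maximal $d_a+\deg\nu_a$. The leading coefficients $c_a$ of these $\nu_a$ satisfy $\sum_a\binom{d_a}{l}c_a=0$ for all $l\ge0$. By Vandermonde's determinant they vanish, which is absurd. $\square$

Since $D(\zeta)=[D,\zeta]$, a differential operator with coefficients linear in the $D^l(\zeta)$ is a finite sum of terms $\mu\zeta\nu$. For matrices and several indeterminates we apply Lemma~\ref{ten} to each entry and each indeterminate.

\medskip
{\bf Proof of Lemma \ref{rig}.} Conjugate by $T$ and take one diagonal block. We may then assume that $A=\lambda D^n+\kappa D^{n-1}+\cdots$ with scalar $\lambda\ne0$, and that the entries of $S$ are finite sums of terms $\mu\zeta^i\nu$. We must show that $S=0$.

Write $X=\sum_kX_k$, where $X_k$ involves only the $\zeta^i_{l,k}$ with the given $k$. Let $\sigma$ be the shift $k\mapsto k+1$. Put $\Delta Y=D_t^0(Y)-[A,Y]$, where $D_t^0$ differentiates only the coefficients from $\cS$. The equation splits into
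\[
\Delta X_0=[S,R],\qquad \Delta X_k=-\sigma X_{k-1}\quad(k\ge1).
\]
For $Y=yD^j+\cdots$ with $y\ne0$, let $o(Y)\ge0$ be the largest $l$ occurring in $y$. Since $n\ge2$,
\[
\Delta Y=-\big(n\lambda D(y)+[\kappa,y]-jD(\lambda)y\big)D^{j+n-1}+\cdots ,
\]
so $o(\Delta Y)=o(Y)+1$. If $X_0\ne0$, then all $X_k$ are nonzero and $o(X_k)=o(X_0)-k$, which is impossible. Thus $X_0=0$ and $[S,R]=0$.

Replacing $R$ by $R^{-1}$ if necessary, assume $\deg R<0$. In the equality $SR^k=R^kS$, the factors to the left of $\zeta^i$ are fixed on the left-hand side. On the right-hand side their degrees tend to $-\infty$ as $k\to\infty$. By Lemma~\ref{ten}, $SR^k=0$ for large $k$, and so $S=0$. $\square$

\medskip
{\bf Proof of Lemma \ref{off}.} Suppose an off-shell formal symmetry $L$ exists. Vary $D_t(L)=[f_*,L]$ by $u_{l,k}\mapsto u_{l,k}+\varepsilon\zeta_{l,k}$, and apply Lemma~\ref{rig} over the fraction field of $\hat\K$ with $S=f''[\zeta]$. This gives spectral linearity.

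For the converse we use Kato's transport of projectors \cite[Ch.~II, \S4]{kato}. Let $u^\circ(x)$ be a polynomial with the $n$-jet prescribed by the base point. Substitute $u^\circ+\tau(u-u^\circ)$, $0\le\tau\le1$, for $u$ in $\nabla=D_t-f_*$ and in the $P_\lambda$. This is legitimate because their coefficients are holomorphic in $x,t,u,\dots,u_n$ and polynomial in the other variables.

Let a dot denote $\p/\p\tau$, and put $K=\sum_\lambda\dot P_\lambda P_\lambda$. Spectral linearity gives $P_\lambda\dot\nabla P_\lambda=0$. Differentiating $[\nabla,P_\lambda]=0$, we find
\[
[\nabla,K]=-\sum_\lambda[\dot\nabla,P_\lambda]P_\lambda=-\dot\nabla .
\]
We have $\deg K\le0$, and the coefficient of $K$ at $D^0$ depends only on $\tau,x,t,u,\dots,u_n$. Hence $\dot U=KU$, $U(0)=1$, is a triangular sequence of linear ordinary differential equations for the coefficients of a series $U$ of degree zero. The solution $U(1)$ is nondegenerate over $\hat\K$. Moreover $U^{-1}\nabla U$ does not depend on $\tau$, so $\nabla(1)=U(1)\nabla(0)U(1)^{-1}$.

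The coefficients of $f_*(u^\circ)$ are holomorphic functions of $x$ and $t$. For this operator the relations (\ref{rec}) are linear ordinary differential equations in $x$. Solving them in turn, starting with an invertible $r_1$, gives a nondegenerate series $L^\circ$ of degree one that commutes with $\nabla(0)$. Then $U(1)L^\circ U(1)^{-1}$ is the required off-shell formal symmetry. $\square$

\medskip
{\bf Proof of Lemma \ref{gen}.} Let $\F_0$ be the field generated over $\mathcal C$ by the coordinates and by the entries of all $f^\gamma$ and $T_0$, together with all their partial derivatives. Let $\F$ be the set of elements of $\K$ that are differentially algebraic over $\F_0$ with respect to the single derivation $D$. We use three standard facts \cite[Ch.~II]{kol}:
\begin{itemize}
\item $\F$ is a differential field;
\item $\F$ contains every element of $\K$ that is differentially algebraic over $\F$;
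\item a family that is differentially independent over $\F_0$ remains so over $\F$.
\end{itemize}

(i) The derivations $\p_x$, $\p_t$, $\p/\p u_0$ commute with $D$, and $[\p/\p u_l,D]=\p/\p u_{l-1}$. Differentiate an equation for $y\in\F$ that has minimal order and minimal degree. This gives a nontrivial linear differential equation for each partial derivative of $y$. By induction on $l$ its coefficients lie in $\F$, and (i) follows.

(ii) It suffices to arrange independence over $\F_0$. This field is the fraction field of a $\mathcal C$-algebra with a countable basis. We need the products of basis elements and monomials in the $b^i_{p,l,k}$ to be linearly independent over $\mathcal C$. This amounts to the nonvanishing of countably many Wronskians with respect to $D$.

Each Wronskian is a nonzero polynomial over $\F_0$ in the $b^i_{p,l,k}$, because adjoining differential indeterminates adds no constants. Choose a point near the base point where its coefficients are finite and not all zero. The $b^i_{p,l,k}$ are related to the derivatives $\p_x^l\p_t^k\p_v^pb^i$ by a unitriangular transformation, so finitely many of them can be given any values at that point. The value of the Wronskian there is thus a nonzero continuous polynomial on the Fr\'echet space of entire functions $b$. By Baire's theorem, some $b$ makes all the Wronskians nonzero.

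(iii) Take a counterexample $\xi$ with the fewest components. Then no nontrivial $\F$-linear combination of its components lies in $\B$. Otherwise a linear change over $\F$ would make that combination a component, and dropping it would give a smaller counterexample.

Put $\tilde D=D+\omega$ and $y=\tilde D\xi$. The column $y$ is not over $\F$, since otherwise $\xi$ would be differentially algebraic over $\F$. Let $(p,k)$ be the lexicographically largest pair for which some $b^i_{p,l,k}$ occurs in $y$. By adding a column over $\B$ to $\xi$, we make $(p,k)$ as small as possible.

Write $\p_l=\p/\p v_l$. Linearize $D^{l'}D_t^{k'}\p_v^{p'}b^i$ along a solution of the linearization of block $\beta$. The Leibniz rule gives
\begin{equation}\label{db}
\p_l\,b^i_{p',l',k'}=\binom{l'}{l}b^i_{p'+1,l'-l,k'}+\cdots ,
\end{equation}
where the dots stand for an $\F$-linear combination of the $b^i_{p'+1,l'',k''}$ with $k''<k'$. In particular, $\p_l\B\subset\B$. From $\p_l\tilde D=\tilde D\p_l+\p_{l-1}+\p_l(\omega)$, with $\p_{-1}=0$, we get
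\begin{equation}\label{eul}
\sum_l(-\tilde D)^l\p_ly=\sum_l(-\tilde D)^l\big(\p_l(\omega)\xi\big)=\mu\xi+\sum_l\gamma_lD^l(y)
\end{equation}
for some matrices $\mu,\gamma_l$ over $\F$. In the last step we used $D(\xi)=y-\omega\xi$ repeatedly. Thus $\mu\xi$ is over $\B$, and so $\mu=0$.

The right-hand side of (\ref{eul}) now contains no variable $b^i_{p+1,l,k}$. By (\ref{db}), the terms on the left that contain such variables add up to
\[
\sum_{i,l,l'}\binom{l'}{l}(-\tilde D)^l\Big(b^i_{p+1,l'-l,k}\frac{\p y}{\p b^i_{p,l',k}}\Big)
=\sum_ib^i_{p+1,0,k}\,\mathcal E_i(y),
\]
where $\mathcal E_i=\sum_l(-\tilde D)^l\circ\p/\p b^i_{p,l,k}$. By (ii), $\mathcal E_i(y)=0$ for all $i$.

Let $y_d$ be the part of $y$ that is homogeneous of degree $d$ in the $b^i_{p,l,k}$, with $p$ and $k$ fixed. Then $\mathcal E_i(y_d)=0$ too. Euler's identity and integration by parts give
\[
d\cdot y_d\equiv\sum_ib^i_{p,0,k}\,\mathcal E_i(y_d)=0
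\]
modulo $\tilde D$-derivatives of columns over $\B$. Hence $y$ can be replaced by $y_0$. This contradicts the minimality of $(p,k)$. $\square$

\section{Existence of nondegenerate formal symmetries}

We now make condition (b) explicit. A scalar leading matrix has the single spectral projector $1$, which gives the following result.

\begin{cor}\label{scal}
Let all blocks be regular, and let the upper blocks have scalar leading matrices, as single equations do. Then {\rm(\ref{sys})} passes the test for all couplings of order at most $n$ if and only if the upper blocks are linear, different leading matrices have no common eigenvalues, and the last block passes the test.
\end{cor}

Note also that any block with a nondegenerate formal symmetry $L$ of nonzero degree over $\K_0$ is linear. Indeed, varying $u$ in $D_t(L)=[f_*,L]$ gives $[f''[\zeta],L]=0$, and the last paragraph of the proof of Lemma~\ref{rig} gives $f''=0$. So the nondegenerate statement of \cite{s} covers only linear upper blocks. The next result describes what is gained when the spectrum is simple.

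\begin{prop}\label{tri}
Let $u_t=f$ be a regular block with $q$ components whose leading matrix has $q$ distinct eigenvalues. It is spectrally linear if and only if there is $M\in GL_q(\K_0[D])$ such that
\[
A=Mf_*M^{-1}+M_tM^{-1}
\]
is block upper triangular and its diagonal blocks do not depend on $u$.
\end{prop}

Away from the poles of $M^{\pm1}$, the operator $A$ is the linearization of the system satisfied by $y=Mu$. The condition thus says that this invertible substitution makes the block triangular, with linear diagonal part.

\medskip
{\bf Proof.} Let $\cS$ be the fraction field of $\hat\K$, and let $\cR$ be the skew field of scalar series over $\cS$. The operator $\nabla\beta=D_t(\beta)-f_*\beta$ acts on the right $\cR$-space of columns $\cR^q$. This space is the direct sum of the $\nabla$-invariant lines $I_\lambda=\operatorname{Im}P_\lambda$. By (S1) they are pairwise non-isomorphic as spaces with $\nabla$. Hence every $\nabla$-invariant subspace is a sum of some of them.

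Suppose $M$ exists. The columns of $M^{-1}$ span a $\nabla$-invariant flag $0=Z_0\subset\dots\subset Z_p=\cR^q$ with $f''[\zeta]Z_a\subset Z_{a-1}$. For each $\lambda$ take the least $a$ with $I_\lambda\subset Z_a$. Then $Z_{a-1}\subset\ker P_\lambda$, so $P_\lambda f''[\zeta]P_\lambda=0$.

Conversely, let the block be spectrally linear. Consider the derivations and operators
\[
\delta^i_{j,k}=\sum_lD^l(x^j)\frac{\p}{\p u^i_{l,k}},\qquad B^i_j=f''[x^je_i],\qquad j,k\ge0,
\]
where $e_i$ is the $i$-th unit column. We write $\delta_k$ and $B$ for any of them. The $\delta_k$ commute with $D$, their common kernel in $\cS$ is $\K_0$, and
\[
[\delta_k,\nabla]=\delta_{k-1}\quad(k\ge1),\qquad[\delta_0,\nabla]=-B .
\]
Call a subspace \emph{stable} if it is invariant under $\nabla$ and under all $\delta_k$ with $k$ large enough. It is then invariant under all $\delta_k$ and all $B$. Let $U_\lambda$ be the smallest stable subspace containing $I_\lambda$.

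\emph{Step 1: $P_\lambda f''[\zeta]U_\lambda=0$.} Let $U^{(k)}$ be the smallest subspace that contains $I_\lambda$ and is invariant under all $\delta_{k'}$ with $k'\ge k$. These subspaces decrease with $k$, so they are eventually constant. The commutation relations give $\nabla U^{(k+1)}\subset U^{(k)}$. Hence $U^{(k)}=U_\lambda$ for large $k$.

The subspace $Q=\{\beta:P_\lambda f''[\zeta]\beta=0\}$ contains $I_\lambda$. For $\beta\in Q$ and $k\ge1$ we have
\[
P_\lambda f''[\zeta]\,\delta_k\beta=-\delta_k(P_\lambda)f''[\zeta]\,\beta .
\]
Each coefficient of $P_\lambda$ involves finitely many variables, so $\deg\delta_k(P_\lambda)\to-\infty$ as $k\to\infty$, uniformly in $i$ and $j$. By Lemma~\ref{ten}, $\delta_kQ\subset Q$ for all large $k$. Thus $U_\lambda\subset Q$.

\emph{Step 2: all $BU_\lambda$ lie in a stable subspace $U'_\lambda\subset U_\lambda\cap\ker P_\lambda$.} Let $Y$ be the span of all $BU_\lambda$. It is invariant under the $\delta_k$ with $k\ge1$, and by Step 1 it lies in $U_\lambda\cap\ker P_\lambda$. Let $U'_\lambda$ be the span of $Y,\nabla Y,\dots,\nabla^{q-1}Y$. It is $\nabla$-invariant and lies in the same intersection. The identity $\delta_k\nabla^a=\sum_b\binom ab\nabla^{a-b}\delta_{k-b}$, valid for $k\ge a$, shows that it is invariant under the $\delta_k$ with $k\ge q$.

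\emph{Step 3: a flag.} For a stable $Z\ne0$, let $Z'$ be the smallest stable subspace containing all $BZ$. We claim that $Z'\ne Z$. Indeed, $Z$ is the sum of the $U_\mu$ with $I_\mu\subset Z$, so $Z'$ lies in the sum of the corresponding $U'_\mu$. Among these indices choose $\lambda$ with $\dim U_\lambda$ maximal. If $I_\lambda\subset Z'$, then $I_\lambda\subset U'_\mu$ for some $\mu$. This gives $U_\lambda\subset U'_\mu\subsetneq U_\mu$, a contradiction. Iterating $Z\mapsto Z'$ from $\cR^q$, we get a stable flag $0=Z_0\subset\dots\subset Z_p=\cR^q$ with $BZ_a\subset Z_{a-1}$.

\emph{Step 4: descent to $\K_0[D]$.} By construction, $Z_a$ is spanned by columns over $\cS[D]$. So the entries of its reduced echelon basis are fractions $\rho=Q_1Q_2^{-1}$ of differential operators, where we take $Q_2$ monic of least order. Applying $\delta_k$ to a basis vector gives an element of $Z_a$ that vanishes at the pivots, so $\delta_k\rho=0$. Then $\rho\,\delta_k(Q_2)=\delta_k(Q_1)$, and minimality gives $\delta_k(Q_2)=\delta_k(Q_1)=0$. Thus $Q_1,Q_2\in\K_0[D]$, and $Z_a$ is spanned by $Z_a\cap\K_0[D]^q$.

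The successive quotients of these intersections are finitely generated torsion-free modules over the Euclidean domain $\K_0[D]$. Hence they are free, and $\K_0[D]^q$ has a basis adapted to the flag. Take it as the columns of $M^{-1}$. Since the flag is $\nabla$-invariant, $A$ is block upper triangular. The operators $\delta_0(A)=MBM^{-1}$ have zero diagonal blocks, so the diagonal blocks of $A$ do not depend on $u$. $\square$

\medskip
For example, let $\phi$ be any holomorphic function and consider the block
\[
u_t=2u_3+D\big(\phi(u-v_1)\big),\qquad v_t=v_3+u_2+\phi(u-v_1).
\]
For nonlinear $\phi$, both equations are nonlinear in both unknowns. With $y=u-v_1$ the block becomes $v_t=2v_3+y_2+\phi(y)$, $y_t=y_3$, so it is spectrally linear. Add arbitrary functions of $x,t,w,\dots,w_3$ to its two equations, where $w_t=3w_3+ww_1$. By Proposition~\ref{main}, the resulting system passes the test.

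Finally, consider the extension of the KdV equation by Foursov's system that is discussed in \cite{s}:
\begin{equation}\label{fo}
\begin{aligned}
u_t&=(1-c)u_3+cv_3+3(u+v)(u_1+v_1)+g(w,w_1,w_2),\\
v_t&=cu_3+(1-c)v_3+3(u+v)(u_1+v_1)+h(w,w_1,w_2),\\
w_t&=w_3+ww_1 .
\end{aligned}
\end{equation}
It is asked there when (\ref{fo}) passes the test. The two leading matrices share the eigenvalue $1$, so the hypothesis of \cite[Proposition 1]{s} is in fact not met for this splitting into blocks.

\begin{prop}\label{kdv}
If {\rm(\ref{fo})} passes the test, then $g+h$ is constant. For $c\ne0$ the converse also holds.
\end{prop}

{\bf Proof.} With $p=u+v$, $r=u-v$ and $G=g+h$, the first two equations become
\[
p_t=p_3+6pp_1+G,\qquad r_t=(1-2c)r_3+g-h .
\]
Let $G$ be constant and $c\ne0$. The KdV recursion operators give the formal symmetry
\[
\diag\big(D^2+4(p-Gt)+2p_1D^{-1},\ D^2+\tfrac23w+\tfrac13w_1D^{-1}\big)
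\]
of the $(p,w)$ system. The equation $r_t=(1-2c)r_3$ has the off-shell formal symmetry $D$. So Proposition~\ref{suff} applies, with $(p,w)$ as the last block.

Now let $R$ be a nondegenerate formal symmetry of degree $m\ne0$, and put $A=D^3+6pD+6p_1$. The entry $R_{wp}=\xi D^j+\xi'D^{j-1}+\cdots$ satisfies
\[
D_t(R_{wp})=(D^3+wD+w_1)R_{wp}-R_{wp}A .
\]
The top two coefficients give $D(\xi)=0$ and $3D(\xi')=(6p-w)\xi$. Taking the variational derivative in $p$, we get $\xi=0$. Thus $R_{wp}=0$. Next, $R_{rp}=0$, by (S1) if $c\ne0$ and by the same argument if $c=0$. Hence $R_{pp}$ has degree $m$, and $D_t(R_{pp})=[A,R_{pp}]$.

The leading coefficient of $R_{pp}$ depends only on $t$. After adjoining a root of it, we can form $L=R_{pp}^{3/m}$, which solves the same equation \cite[Section 5.2]{o}. Write
\[
L=\gamma(t)A+s_2D^2+s_1D+s_0+s_{-1}D^{-1}+\cdots,\qquad\gamma\ne0 .
\]
The coefficients at $D^4,D^3,D^2,D$ in $D_t(L)=[A,L]$ give in turn
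\[
D(s_2)=0,\qquad 3D(s_1)=\gamma',\qquad 3D(s_0)=12s_2p_1+s_2',
\]
\[
3D(s_{-1})=6\gamma(6pp_1+G)+\ell ,
\]
where $\ell$ is affine in the $p_l$ with coefficients depending on $x,t$. Apply $\p/\p p_l$ and $\p/\p r_l$ to the last equation, in descending order of $l$. This shows that $s_{-1}=6\gamma p^2+\ell_1+\sigma$, where $\ell_1$ has the same form as $\ell$, and $\sigma$ depends only on $x,t$ and the $w_l$.

The residue of a commutator is a total $x$-derivative \cite{o}, and hence so is $D_t(s_{-1})$. The only term of $D_t(s_{-1})$ that can involve both $p$ and $w$ is $12\gamma pG$. So its variational derivative in $p$ equals $12\gamma G$ plus terms free of $w$. This must vanish, and therefore $G$ is constant. $\square$

\section{Conclusions and discussion}

For regular blocks, Proposition~\ref{main} settles when every extension (\ref{sys}) inherits a nondegenerate formal symmetry. It also shows that couplings of order zero already decide the matter. The property required of an upper block is that it have a formal symmetry off shell. For a single equation this means linearity. For a system with simple spectrum it means triangularity with linear diagonal part, up to an invertible linear differential substitution.

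Three limitations remain. First, necessity is proved only for invertible diagonalizable leading matrices, although Proposition~\ref{suff} holds without this assumption. Second, for couplings of order greater than $n$ we obtain nondegeneracy only after conjugation by $W_N$. Third, the criterion concerns all couplings at once, and a particular coupling may pass the test when (b) fails, as Proposition~\ref{kdv} illustrates. For system (\ref{fo}) with $c=0$ we have obtained only a necessary condition.

\end{document}
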